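\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The optimal efficiency of nested quadrature]{The optimal efficiency of nested quadrature: Leja-like sequences for integration and sparse grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how well a single sequence of nodes, which may be stopped at any length, can integrate polynomials. An $N$-point Gauss rule reproduces the Gram matrix of $N$ orthonormal polynomials, and an interpolatory Leja rule that of $N/2$. For nested rules that grow one node at a time, $N/2$ is the limit of exact integration. We show that this barrier disappears once exponentially small errors are allowed, and we find the true limit for stable rules. It is $N\log 2$ for every Jacobi weight, and $0.693149\ldots N$ for the Hermite and Laguerre weights. Both limits can be approached with nonnegative weights. On an interval, no sequence with polynomially growing Lebesgue constants can pass $N/2$, whatever quadrature weights it uses. With quasi-polynomial Lebesgue constants the limit $N\log2$ can be approached. We deduce the sharp asymptotic size of nested Smolyak grids in every dimension.
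\end{abstract}
\maketitle

\section{Introduction}

In stochastic collocation each node costs one run of a model, and the number of runs is rarely known in advance. Adaptive sparse grids are therefore built from univariate rules that keep their old nodes and grow in small steps. Narayan and Jakeman \cite{NJ} proposed weighted Leja sequences for this purpose, and proved that these sequences distribute like Gauss nodes for the Jacobi, Laguerre and Hermite weights. In their experiments Leja points interpolated very well but integrated less well than standard rules. They closed by proposing the design of Leja-like rules that are effective for integration. This raises three questions.
\begin{itemize}
\item How close can one sequence come to Gauss quadrature, simultaneously for all lengths $N$?
\item Could better quadrature weights repair the Leja points?
\item Can a sequence be nearly optimal for integration and still be good for interpolation?
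\end{itemize}
We answer the first question asymptotically for all three classical families, and the other two on an interval.

Earlier nested constructions aim at polynomial exactness. They include the extensions of Patterson \cite{Pat} and Genz and Keister \cite{GK}, the optimized rules of Keshavarzzadeh, Kirby and Narayan \cite{KKN}, and the positive rules of van den Bos et al.\ \cite{BSBB}. Exactness cannot deliver more than half the Gauss degree at every length. Indeed, if the rules on the first $N$ and $N+1$ nodes are both exact to degree $N$, then they coincide. Trefethen \cite{Tre} has stressed, however, that exactness can be a poor guide to accuracy. We ask only for negligible errors, and find that the attainable fraction of the Gauss degree on an interval rises from $1/2$ to exactly $\log2$.

This constant is the one in the theorem of de Bruijn and Erd\H{o}s \cite{BE} on the largest gap of a sequence on a circle. Our construction borrows their idea of halving different gaps at different times. The use of equispaced interior nodes with Gauss-type rules at the ends is in the spirit of Alpert \cite{Alp}. The converse must cover signed weights, so it cannot be read off from gaps, and we prove it by potential theory. A different constraint on extensible rules, for equal weights, is due to Owen \cite{Owen}.

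Section \ref{sec:setup} defines efficiency. Section \ref{sec:main} presents the univariate results, and Section \ref{sec:sparse} applies them to sparse grids. The longer proofs follow the summary, in Section \ref{sec:proofs}.

\section{Setup}\label{sec:setup}

Let $d\mu=w\,dx$ be one of the following probability measures, where $\alpha,\beta>-1$.
\begin{center}
\begin{tabular}{lccc}\toprule
Class & Domain $I$ & $w$, up to a constant & Auxiliary weight $v$\\\midrule
Jacobi & $[-1,1]$ & $(1-x)^\alpha(1+x)^\beta$ & $1$\\
Laguerre & $[0,\infty)$ & $x^\alpha e^{-x}$ & $e^{-x}$\\
Hermite & $\R$ & $e^{-x^2}$ & $e^{-x^2}$\\\bottomrule
\end{tabular}
\end{center}
Write $\mu(f)=\int f\,d\mu$. Let $\Pi_k$ be the polynomials of degree at most $k$, and let $p_k$ be the orthonormal polynomials. The classical bounds $\|p_k^2v\|_\infty\le C(k+1)^C$ \cite{Sz} give
\begin{equation}\label{eq:nik}
\|pqv\|_\infty\le Cm^C\|p\|\,\|q\|,\qquad p,q\in\Pi_{m-1},
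\end{equation}
where $\|\cdot\|$ is the norm of $L^2(\mu)$. Positive constants $c,C$ may change from line to line, and $\log$ is the natural logarithm.

A \emph{rule} is a functional $Qf=\sum_j\lambda_jf(x_j)$ with finitely many nodes $x_j\in I$ and real weights, some of which may vanish. Its error and its condition number on $m$ modes are
\[
\eps_m(Q)=\max|Q(pq)-\mu(pq)|,\qquad \kappa_m(Q)=\max\sum_j|\lambda_j|\,|p(x_j)|^2,
\]
with maxima over $p,q\in\Pi_{m-1}$ of norm one. Thus $\eps_m$ is the spectral distance from the discrete Gram matrix $(Q(p_jp_k))_{j,k<m}$ to the identity. This matrix governs aliasing in a polynomial chaos projection; see, e.g., \cite{SIG}. Nonnegative weights give $\kappa_m\le1+\eps_m$. A rule with $\eps_m<1$ has at least $m$ nodes, and the $m$-point Gauss rule has $\eps_m=0$.

Call a quantity \emph{negligible} if it decays faster than every power of its index. A sequence of distinct points $x_1,x_2,\ldots\in I$ \emph{attains efficiency $\gamma>0$} if there are rules $Q_N$ on $x_1,\dots,x_N$ such that
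\[
\eps_{\lceil\gamma N\rceil}(Q_N)\ \text{is negligible},\qquad \kappa_{\lceil\gamma N\rceil}(Q_N)=O(N^C)\ \text{for some }C.
\]
The weights may be chosen afresh for each $N$. On this scale the Gauss rules, which are not nested, have efficiency $1$.

\section{Quadrature on sequences}\label{sec:main}

\subsection{Limits of efficiency}
Define
\[
\Gamma(\tau)=\sum_{k\in\Z}\frac{2^k\tau}{1+4^k\tau^2}.
\]

\begin{theorem}\label{thm:main}
Let $\gamma_w$ be defined as follows.
\begin{enumerate}
\item (Jacobi) $\gamma_w=\log2=0.693147\ldots$
\item (Laguerre and Hermite) $\gamma_w=\pi/(2\Gamma(\sqrt2))\approx0.693149$.
\end{enumerate}
In each case, no sequence attains an efficiency greater than $\gamma_w$. For every $0<\gamma<\gamma_w$ there is a sequence whose first $N$ points carry, for every $N$, a rule $Q_N$ with nonnegative weights and
\[
\eps_{\lceil\gamma N\rceil}(Q_N)\le Ce^{-cN}.
\]
\end{theorem}

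The two constants really are different; see \eqref{eq:poisson}. Theorem \ref{thm:main} follows from a stronger statement indexed by the number of modes. Call $(X_m,U_m)$ an \emph{admissible family} if $X_1\subset X_2\subset\cdots$ are finite subsets of $I$, each $U_m$ is a rule on $X_m$, $\eps_m(U_m)$ is negligible, and $\kappa_m(U_m)$ grows at most polynomially.

\begin{theorem}\label{thm:sets}
\begin{enumerate}
\item Let $\gamma>\gamma_w$. There is $R>1$ such that every admissible family satisfies
\[
\liminf_{n\to\infty}\frac1{\log R}\int_n^{Rn}\frac{|X_{\lfloor t\rfloor}|}{t}\,\frac{dt}t\ge\frac1\gamma .
\]
\item Let $0<\gamma<\gamma_w$. There is an admissible family with nonnegative weights such that $|X_m|\le m/\gamma$ for large $m$, and
\begin{equation}\label{eq:sup}
|U_mP-\mu(P)|\le Ce^{-cm}\|Pv\|_\infty,\qquad P\in\Pi_{2m}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
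If a sequence attains $\gamma$, its first $\lceil m/\gamma\rceil$ points form an admissible family, so (1) gives $\gamma\le\gamma_w$. Conversely, apply (2) with some $\gamma'\in(\gamma,\gamma_w)$, and list $X_1,X_2\setminus X_1,\ldots$ in succession. Given a large $N$, let $m$ be maximal with $|X_m|\le N$, and put $Q_N=U_m$. Then $m>\gamma'N-1$, and \eqref{eq:nik} and \eqref{eq:sup} give the error bound.
\end{proof}

\subsection{Quadrature versus interpolation}
Let $\Lambda_N$ be the Lebesgue constant of $x_1,\dots,x_N$ on $[-1,1]$.

\begin{theorem}\label{thm:leb}
Let $w$ be a Jacobi weight.
\begin{enumerate}
\item A sequence with $\Lambda_N=O(N^C)$ attains no efficiency greater than $1/2$.
\item For every $0<\gamma<\log2$, some sequence attains efficiency $\gamma$ with nonnegative weights and has $\log\Lambda_N=O(\log^5N)$. Uniformly over intervals $J\subset[-1,1]$, it also satisfies
\[
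\#\{j\le N:x_j\in J\}=N\int_J\frac{dx}{\pi\sqrt{1-x^2}}+O(\log^3N).
\]
\end{enumerate}
\end{theorem}

Leja sequences on $[-1,1]$ have polynomially growing Lebesgue constants, by Andrievskii and Nazarov \cite{AN}; Pouchol \cite{Pou} has since lowered the exponent. Their interpolatory rules attain efficiency $1/2$, and (1) shows that no other weights do better. The sequences in (2) keep the Gauss distribution and the subexponential Lebesgue constants that motivated \cite{NJ}.

\begin{proof}[Proof of (1)]
For arbitrary rules $Q_N$ on the sequence, let $\delta_N$ be the largest error of $Q_N$ over $P\in\Pi_N$ with $\|P\|_\infty\le1$. Interpolate the signs of the weights of $Q_{N+1}-Q_N$ by an element of $\Pi_N$. This bounds the total variation of $Q_{N+1}-Q_N$ by $\Lambda_{N+1}(\delta_N+\delta_{N+1})$. It follows that
\begin{equation}\label{eq:div}
\sum_N\Lambda_{N+1}(\delta_N+\delta_{N+1})=\infty,
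\end{equation}
since otherwise $Q_N$ would converge in total variation to an atomic measure with the moments of $\mu$. If $2m-2\ge N$, a Chebyshev expansion and the identity $T_{a+b}=2T_aT_b-T_{a-b}$ give $\delta_N\le6(N+1)\eps_m(Q_N)$. So an efficiency above $1/2$ makes $\delta_N$ negligible, contradicting \eqref{eq:div}.
\end{proof}

\subsection{Analytic integrands}
Let $w$ be a Jacobi weight. Let $e(Q,\rho)$ be the worst error of $Q$ over functions that are analytic and bounded by $1$ inside the Bernstein ellipse with parameter $\rho>1$. Gauss rules have $e=O(\rho^{-2N})$. Let $c(\rho)$ be the supremum of all $c$ such that some sequence carries rules with $e(Q_N,\rho)=O(\rho^{-cN})$ and polynomially bounded $\sum_j|\lambda_j|$.

\begin{corollary}
We have $c(\rho)\le\log4$ for all $\rho>1$, and $c(\rho)\to\log4$ as $\rho\downarrow1$. On a sequence with subexponential Lebesgue constants, no exponent $c>1$ is possible.
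\end{corollary}

\begin{proof}
On the ellipse, $|P|\le\rho^k\|P\|_\infty$ for $P\in\Pi_k$. Hence $\eps_m(Q)\le Cm^C\rho^{2m}e(Q,\rho)$, and an exponent $c$ yields every efficiency below $c/2$. This gives the upper bound. Similarly $\delta_N\le\rho^Ne(Q_N,\rho)$, and \eqref{eq:div} gives the last claim. Finally, truncating the Chebyshev series of the integrand and using \eqref{eq:sup} gives $e(U_m,\rho)=O(\rho^{-2m}+e^{-cm})$. Thus $c(\rho)\ge2\gamma$ for any fixed $\gamma<\log2$ and all $\rho$ close to $1$.
\end{proof}

\section{Sparse grids with optimal univariate rules}\label{sec:sparse}

Let $w$ be a Jacobi weight and fix a dimension $d$. Consider any nested sets $Y_0\subset Y_1\subset\cdots$ carrying rules $V_k$. Assume that their absolute weight sums grow at most polynomially, and that the error $\delta_k$ of $V_k$ on the sup-norm unit ball of $\Pi_k$ is negligible. Levels may be repeated, so delayed rules such as those of Petras \cite{Pet} are included. With $V_{-1}=0$, the Smolyak rule and its grid are
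\[
\mathcal A_n=\sum_{|\mathbf k|_1\le n}\bigotimes_{i=1}^d(V_{k_i}-V_{k_i-1}),\qquad H_n=\bigcup_{|\mathbf k|_1\le n}Y_{k_1}\times\dots\times Y_{k_d}.
\]
For each $\eta>0$, the rule $\mathcal A_n$ has uniformly negligible error on the products $\prod_iT_{a_i}(x_i)$ with $|\mathbf a|_1\le(1-\eta)n$. Indeed, the error is the sum of the terms with $|\mathbf k|_1>n$. Each such term has $k_i>a_i+\eta n/d$ for some $i$, and the corresponding factor is at most $\delta_{k_i}+\delta_{k_i-1}$. The sums over the other indices are polynomially bounded in $n$.

Interpolatory Leja rules give $|H_n|=\binom{n+d}d$. The best possible saving is exponential in $d$.

\begin{corollary}
Over all such univariate families,
\[
\inf\ \limsup_{n\to\infty}\ |H_n|\Big/\binom{n+d}d=(\log4)^{-d}.
\]
\end{corollary}

\begin{proof}
Let $\nu$ be the measure with mass $|Y_k\setminus Y_{k-1}|$ at $k$, where $Y_{-1}=\emptyset$. Then $|H_n|=\nu^{*d}([0,n])$. Taking $Y_k=X_{\lceil k/2\rceil}$ in Theorem \ref{thm:sets}(2), with $X_0=\emptyset$, gives $\nu([0,t])\le t/(2\gamma)+C$. Convolution preserves inequalities between distribution functions, so $|H_n|\le(1+o(1))(n/2\gamma)^d/d!$.

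Conversely, suppose that $|H_n|\le(An)^d/d!$ for large $n$. Then the Laplace transform of $\nu$ satisfies $s\hat\nu(s)\le A+o(1)$ as $s\downarrow0$. Also
\[
s\hat\nu(s)=\int_0^\infty ye^{-y}\,\frac{\nu([0,y/s])}{y/s}\,dy .
\]
Average over $s\in[s_0/R,s_0]$ with respect to $ds/s$, and let $s_0\downarrow0$. Fatou's lemma and Theorem \ref{thm:sets}(1), applied to $X_m=Y_{2m}$, give $A\ge1/(2\gamma)$ for every $\gamma>\log2$.
\end{proof}

\section{Summary}

On an interval, the freedom to stop at any length costs a factor $1/\log2\approx1.44$ in nodes relative to Gauss quadrature. For the Laguerre and Hermite weights the cost is very slightly smaller. On an interval, requiring polynomial Lebesgue constants raises the factor to $2$, while allowing quasi-polynomial ones costs nothing extra.

These results are asymptotic, and we make no claim about small $N$. Our rules are not interpolatory. The value of $c(\rho)$ for fixed $\rho$ remains open. On unbounded domains our criterion is the one relevant to polynomial chaos projection; for bounded integrands, Gauss quadrature itself is not optimal there \cite{Tre}.

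\section{Proofs of Theorems \ref{thm:sets} and \ref{thm:leb}(2)}\label{sec:proofs}

\subsection{Windowed trapezoidal rules}\label{sec:window}
Let $b,\Delta>0$ with $\Delta b\ge100$. Let $\Phi$ be the distribution function of the centered normal law with variance $b/(2\Delta)$. The \emph{window} of $[a,a']$ is $\chi(z)=\Phi(z-a)-\Phi(z-a')$. Writing it as an integral of a Gaussian gives
\begin{equation}\label{eq:chi}
|\chi(x+iy)|\le e^{\Delta y^2/b}\chi(x),\qquad 0\le\chi(x)\le e^{-\Delta\operatorname{dist}(x,[a,a'])^2/b}.
\end{equation}
The windows of the intervals of a finite partition of $\R$, including its two half-lines, sum to $1$. Each is at most $e^{-\Delta b}$ at distance $b$ or more from its interval.

\begin{lemma}\label{lem:trap}
Let $g$ be analytic, with $|g(z)|\le Be^{\Omega|\Im z|}$ and $\Omega\ge0$, on the rectangle $\Re z\in J=[a-b,a'+b]$, $|\Im z|\le b/2$. If $2\pi/h\ge\Omega+\Delta$, then for every real $t$,
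\[
\Big|\int_J\chi g\,dx-h\sum_{x\in(t+h\Z)\cap J}\chi(x)g(x)\Big|\le CB|J|e^{-\Delta b/4}.
\]
\end{lemma}

\begin{proof}
This is the usual contour argument \cite{TW}. Note that $h\le b/10$. Shorten $J$ by at most $h$ at each end, so that its endpoints lie midway between grid points. By \eqref{eq:chi}, this changes each term by $O(Bbe^{-0.8\Delta b})$. By the residue theorem, the remaining difference is, up to signs, the sum of the integrals of $\chi g/(1-e^{\mp2\pi i(z-t)/h})$ over the upper and lower halves of the boundary of the shortened rectangle. There the integrand is at most $2B\chi(x)e^{\Delta y^2/b-\Delta|y|}$. This is at most $2Be^{-\Delta b/4}$ on all four sides.
\end{proof}

We call the sum in Lemma \ref{lem:trap} the \emph{windowed rule} of $[a,a']$. Near the endpoints of $I$ we use the following standard fact, which follows by truncating a Chebyshev series.
\begin{itemize}
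\item[(G)] Consider a positive measure of mass at most $1$ on an interval. If a polynomial is bounded by $B$ on the Bernstein ellipse of that interval with parameter $e$, then the $l$-point Gauss rule integrates it with error at most $CBe^{-2l}$.
\end{itemize}
It suffices to construct $U_m$ for large $m$. We think of $m$ as time, and always put $k=\lfloor\log_2m\rfloor$.

\subsection{Jacobi case}
We work in $\theta\in[0,\pi]$, where $x=\cos\theta$. Fix a large integer $K$. We treat two versions together, with $\ell_i=\pi2^{-r_i}$ for $i\ge1$:
\[
\text{(a)}\quad r_i=K,\ \ L(m)=m;\qquad\qquad\text{(b)}\quad r_i=Ki-\lceil2\log_2i\rceil,\ \ L(m)=\log^2m .
\]
In both, $r_i$ is nondecreasing. Version (a) proves Theorem \ref{thm:sets}(2), and version (b) proves Theorem \ref{thm:leb}(2).

\emph{Nodes.} The \emph{blocks of stage $i$} are the intervals $[j\ell_i,(j+1)\ell_i]\subset[0,\pi]$. Such a block retires at time $2^{Ki+1+(j\bmod K)}$. Blocks of stage $1$ are born at time $1$. A block of stage $i>1$ is born when the block of stage $i-1$ containing it retires. A block is living from its birth until just before it retires. If $i=\lfloor k/K\rfloor$, then the blocks living at time $m$ have stage $i$ or $i+1$, and they tile $[0,\pi]$.

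Split every block into $K$ equal \emph{cells}, numbered $a=0,\dots,K-1$. Let $t_a(m)$ be the smallest number of the form $2^{j+a/K}$, $j\in\Z$, that is at least $(1+1/K)m$. The grid of cell $a$ at time $m$ has spacing $\pi/t_a(m)$ and passes through the left endpoint of the cell. We restrict it to $[0,\pi]$ and to the cell enlarged on each side by $1/K$ of its length. These grids increase with $m$. They are empty before the block is born, and they stop growing when it retires.

Let $X_m$ consist of all these grids at time $m$, together with the nodes of all endpoint rules, defined next, used up to time $m$. The sets $X_m$ are nested.

\emph{Weights.} Let $P\in\Pi_{2m}$ with $\|P\|_\infty\le1$. Put
\[
i=\lfloor k/K\rfloor,\qquad b=\ell_{i+1}/K^2,\qquad\Delta=2^k/K,\qquad g(\theta)=P(\cos\theta)w(\cos\theta)\sin\theta .
\]
Then $\Delta b\ge cL(m)$ and $m\ell_i\ge cL(m)$, with $c$ depending on $K$. Apply to $g$ the windowed rule of each living cell in $[\ell_i,\pi-\ell_i]$, using the grid of that cell. Its nodes lie in the enlarged cell. On the rectangle of Lemma \ref{lem:trap} we have $|g|\le m^Ce^{2m|\Im\theta|}$, and $2t_a(m)\ge2m+\Delta$. So the lemma applies.

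At the left end, use the Gauss rule in the variable $x$ for the measure $\Phi(\ell_i-\theta)\,d\mu$ restricted to $\theta\le2\ell_i$, with $\lceil C_02^k\ell_i\rceil$ nodes. This rule depends on $m$ only through $k$. The ellipse in (G) lies within $C\ell_i^2$ of $x=1$, so $|P|\le e^{Cm\ell_i}$ on it. For a large absolute constant $C_0$, the error is at most $Ce^{-m\ell_i}$. The right end is treated in the same way.

Let $U_m$ be the sum of these rules. Its weights are nonnegative. The windows sum to $1$, there are $O(m)$ of them, and truncating one costs at most $e^{-\Delta b}$. Hence
\begin{equation}\label{eq:jac}
|U_mP-\mu(P)|\le Ce^{-cL(m)}.
\end{equation}

\emph{Counting.} When sorted, the numbers $t_a(m)$ form a geometric progression with ratio $2^{1/K}$, whose first term is at most $2^{1/K}(1+1/K)m$. Therefore
\[
\frac1K\sum_at_a(m)\le\frac{2^{1/K}(1+1/K)m}{K(2^{1/K}-1)}\le\Big(\frac1{\log2}+\frac CK\Big)m .
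\]
In this paragraph $C$ is independent of $K$. A cell of length $\ell$ has at most $(1+2/K)\ell t_a/\pi+1$ nodes, and only $o(m)$ cells have been born by time $m$. So the living blocks contribute at most $(1/\log2+C/K)m+o(m)$ nodes.

The blocks that retire at time $2^j$ belong to one stage and one residue class modulo $K$. Their total length is at most $2\pi/K$. So the retired blocks contribute at most $\sum_{j\le k}C2^j/K+o(m)$ nodes. The endpoint rules contribute at most $C2^{-K}m+o(m)$. Altogether,
\[
\limsup_{m\to\infty}|X_m|/m\le1/\log2+C/K .
\]
With $K$ large, version (a) proves Theorem \ref{thm:sets}(2) for Jacobi weights.

\emph{Separation in version (b).} Constants may now depend on $K$. Regard nodes from different cells or endpoint rules as different even if they coincide; the count above allows this. Give the endpoint rules for $k$ the stage $\lfloor k/K\rfloor$. Over all time, there are $O(2^{Ki})$ nodes of stage at most $i$.

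Proceeding in order of stage, move each node of stage $i$ by at most $e^{-i^2}$ within $[0,\pi]$, to a point at distance at least $c2^{-Ki}e^{-i^2}$ from all nodes already placed. The rule $U_m$ uses only stages $i\ge\lfloor k/K\rfloor$, its weights have bounded sum, and $|\frac d{d\theta}P(\cos\theta)|\le2m$. So \eqref{eq:jac} survives with the same weights. Among the first $N$ nodes all stages are $O(\log N)$. These nodes are thus separated in the variable $x$ by at least $\sigma=\exp(-C\log^2N)$.

\emph{Discrepancy in version (b).} The discrepancy of a finite multiset $Y\subset[0,\pi]$ is the supremum of $\big|\#(Y\cap J)-|Y||J|/\pi\big|$ over intervals $J$. It is subadditive under unions and under the removal of a subset.

At any time, the unperturbed grids of stage $i\ge2$ agree with a pattern of period $K\ell_{i-1}$, apart from $O(i^2)$ points near the ends. This pattern has $O(2^{Ki}\ell_{i-1})=O(i^2)$ points per period. Its discrepancy is therefore $O(i^2)$. The perturbation preserves this bound, since $2^{Ki}e^{-i^2}=O(1)$. There are $O(\log^3m)$ endpoint nodes. Hence $X_m$, and also $Y=X_{m+1}\setminus X_m$, has discrepancy $O(\log^3m)$.

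Number the points of $Y$ from left to right, starting at $0$, and let $r=\lceil\log_2|Y|\rceil$. List $0,\dots,2^r-1$ in bit-reversed (van der Corput) order, and skip the numbers that are at least $|Y|$. An initial segment of the full list is a union of at most $r+1$ residue classes. So every initial segment of the shortened list gives each interval of numbers its proportional share, up to $O(r+1)$. Order each $Y$ in this way. Then the first $N$ nodes have discrepancy $O(\log^3N)$ for every $N$.

\emph{Lebesgue constants in version (b).} For $x\in[-1,1]$, the function $\theta\mapsto\log\max(|x-\cos\theta|,\sigma)$ has mean $-\log2+O(\sqrt\sigma)$ and total variation $O(\log^2N)$. Integration by parts against the discrepancy gives
\[
\prod_{j\le N}\max(|x-x_j|,\sigma)=2^{-N}\exp(O(\log^5N)),
\]
uniformly in $x$. Apply this at $x$ and at a node $x_l$. By separation, the Lagrange polynomial of $x_l$ is bounded by $\exp(O(\log^5N))$. This proves Theorem \ref{thm:leb}(2).

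\subsection{Laguerre and Hermite cases}
Consider first the Laguerre weight. Put $u(x)=\sqrt{(4-x)_+/x}$ for $x>0$. Then $u\,dx/(2\pi)$ is the Marchenko--Pastur probability measure. For a suitable constant $C_1$, the function
\[
H(z)=\frac1\pi\int_0^4\log|z-t|\,u(t)\,dt-\Re z+C_1
\]
vanishes on $[0,4]$ and is negative on $(4,\infty)$. Let $P\in\Pi_{2m}$ with $\|Pv\|_\infty\le1$. The weighted Bernstein--Walsh inequality \cite[Theorem III.2.1]{ST} states that
\begin{equation}\label{eq:bw}
|P(z)e^{-z}|\le e^{mH(z/m)},\qquad z\in\mathbb C .
\end{equation}
Directly from the definition, $H(z)\le C\sqrt{|z|}$ for bounded $z$, and $H(x)\le-cx$ for $x\ge9/2$. Moreover, $\partial_yH$ is the Poisson integral of $u$ in the upper half-plane. Hence
\begin{equation}\label{eq:slope}
H(x+iy)\le(u(x)+o(1))|y|\qquad(y\to0),
\end{equation}
uniformly for $x$ in compact subsets of $(0,\infty)$.

Fix a large $J$. For $|j|\le J$ put
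\[
\tau_j=2^{j+1/2},\qquad c_j=\frac{4(1+2^{-J})}{1+\tau_j^2},
\]
and put $c_{-J-1}=5$. Then $u(c_j)<\tau_j$. Cell $j$ is the interval $[c_jm,c_{j-1}m]$, with the grid $(2\pi/\tau_j)\Z$. For $j=J$ we move the left endpoint to $A=c_J2^{k+1}$, which lies inside the cell.

Let $b=b_02^k$, where $b_0$ and $\Delta$ are small positive constants depending on $J$. By \eqref{eq:bw} and \eqref{eq:slope}, Lemma \ref{lem:trap} applies to $g=Pw$ on cell $j$, with $\Omega=\tau_j-\Delta$ and $B=m^C$. Each windowed rule therefore has error $O(e^{-cm})$. Inequality \eqref{eq:bw} also shows that $\mu(|P|)\le m^C$, and that we may drop the window of $[5m,\infty)$ at a cost $O(e^{-cm})$.

For the measure $\Phi(A-x)\,d\mu$ on $[0,2A]$, use the Gauss rule with $\lceil C_0\sqrt{c_J}\,2^k\rceil$ nodes. It depends only on $k$. On the ellipse in (G), inequality \eqref{eq:bw} gives $|P|\le\exp(C\sqrt{c_J}\,m)$. So for a large absolute constant $C_0$ its error is exponentially small too. The sum $U_m$ of these rules has nonnegative weights and satisfies \eqref{eq:sup}.

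Let $X_m$ consist of all the Gauss nodes used so far and, for each $j$, the points of grid $j$ in $(0,(c_{j-1}+b_0)m]$. These sets are nested. For $j>-J$, every second point taken from grid $j$ has already been taken from grid $j-1$. Thus
\[
\limsup_{m\to\infty}\frac{|X_m|}m\le\sum_{j=-J}^{J-1}\frac{\tau_jc_j}{2\pi}+C(2^{-J}+2^Jb_0)\le\frac2\pi\Gamma(\sqrt2)+C(2^{-J}+2^Jb_0),
\]
with $C$ absolute. Choose $J$ large and then $b_0$ small. This proves Theorem \ref{thm:sets}(2) for Laguerre weights.

For the Hermite weight, take the Laguerre rule with $\alpha=-1/2$ and index $\lceil m/2\rceil$. Replace each node $x$ by $\pm\sqrt x$, each with half the weight. Odd polynomials are integrated exactly, and the even part of $P\in\Pi_{2m}$ has degree at most $m$ in $x^2$. Both \eqref{eq:sup} and the count follow.

\subsection{A lemma from potential theory}
We turn to Theorem \ref{thm:sets}(1). The idea is that the weights near a point can change appreciably only if the local density of nodes is at least twice the Gauss density. While they do not change, the older nodes must already be dense enough for the later accuracy. One lemma gives both statements. It is a local relative of Beurling's gap theorem.

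Let $M=M_n$ satisfy $M/\log n\to\infty$. For $t\in(-1,1)$ write
\[
\Sigma(A,r)=\{\zeta:|\Re\zeta-t|<A|\Im\zeta|,\ |\zeta-t|<r\}.
\]
We say that an estimate holds \emph{in sectors at $t$} if, for every $A$, there is $r>0$ such that it holds on each compact subset of $\Sigma(A,r)$ for large $n$.

\begin{lemma}\label{lem:pot}
Let $f_n$ be meromorphic in the unit disc, with poles contained, with multiplicity, in a finite multiset $Z_n\subset(-1,1)$. Suppose that $\nu_n=M^{-1}\sum_{x\in Z_n}\delta_x$ converges weakly on $[-1,1]$ to a finite measure $\nu$, which has finite derivative $d$ at $t$. Suppose that $|f_n(\zeta)|\le n^C|\Im\zeta|^{-2}$, and that
\[
M^{-1}\log|f_n(\zeta)|\le-2\pi D|\Im\zeta|+o(1)\quad\text{in sectors at }t .
\]
If $d<2D$, then along a subsequence there is $c>0$ such that:
\begin{enumerate}
\item[(i)] $|f_n|\le e^{-cM}$ in sectors at $t$;
\item[(ii)] $|f_n|\le e^{-cM}$ on segments $t_n+i[-r,r]$ that lie in a fixed compact subset of the disc, where $t_n$ is real and $r>0$ is fixed.
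\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_n(\zeta)=\int\log|\zeta-x|\,d\nu_n(x)$, and define $P$ from $\nu$ in the same way. Then $P_n\to P$ locally uniformly off the real axis. Since $d$ is finite, $P(t)$ is finite. The mean of $P$ on the circle $|\zeta-t|=r$ is
\begin{equation}\label{eq:mean}
P(t)+\int_0^r\nu([t-s,t+s])\frac{ds}s=P(t)+(2d+o(1))r .
\end{equation}

The functions $W_n=M^{-1}\log|f_n|+P_n$ are subharmonic or identically $-\infty$. They are locally uniformly bounded above, by the bound on $f_n$ and the area mean inequality. We use the compactness theorem and Hartogs' lemma \cite[Theorem 4.1.9]{Hor}. Along a subsequence, either $W_n\to-\infty$ locally uniformly, or $W_n\to W$ in $L^1_{\rm loc}$. In the second case $W$ is subharmonic, and $\limsup_n\sup_EW_n\le\sup_EW$ for compact sets $E$.

In that case $W\le P$ off the real axis, and $W\le P-2\pi D|\Im\zeta|$ in small sectors of any aperture. The mean of $|\Im\zeta|$ on the circle is $2r/\pi$. Taking the aperture large and using \eqref{eq:mean}, we get
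\[
W(t)\le P(t)+(2d-4D+\eta)r
\]
for any $\eta>0$ and all small $r$. Hence $W(t)<P(t)$. By upper semicontinuity, in both cases there are $c>0$ and a disc $B$ about $t$ such that, for large $n$,
\begin{equation}\label{eq:small}
M^{-1}\log|f_n|\le P(t)-2c-P_n\qquad\text{on }B .
\end{equation}

In a sector, $|\zeta-x|\ge c_A|t-x|$ for all real $x$. By dominated convergence, $P(\zeta)\to P(t)$ as $\zeta\to t$ in the sector. With \eqref{eq:small} this gives (i).

The mean of $\log|s-x|$ over $s\in[t-r,t+r]$ is continuous in $x$ and is at least $\log|t-x|-C$. So the mean of $P_n$ over this interval tends to that of $P$, which in turn tends to $P(t)$ as $r\to0$. For a small fixed $r$ and large $n$, we can therefore choose $t_n\in[t-r,t+r]$ with $P_n(t_n)\ge P(t)-c$. Since $P_n(t_n+iy)\ge P_n(t_n)$, estimate \eqref{eq:small} gives (ii).
\end{proof}

\subsection{Local densities of an admissible family}
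Fix an admissible family. Choose $M=M_n\le\log^2n$ so that
\[
M/\log n\to\infty,\qquad M^{-1}\log\sup_{m\ge n}\eps_m(U_m)\to-\infty .
\]
The table below gives a length scale $a_n$ and the rescaled limiting density $D(s,\xi)$ of $sn$ Gauss nodes near $a_n\xi$. The last three columns are used in Section \ref{sec:avg}.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lccccc}\toprule
Class & $a_n$ & $D(s,\xi)$ & $u$ & $F(u)$ & $h(\xi)$\\\midrule
Jacobi, $|\xi|<1$ & $1$ & $\frac{s}{\pi\sqrt{1-\xi^2}}$ & $s$ & $\frac1u$ & $\frac1{\pi\sqrt{1-\xi^2}}$\\
Laguerre, $\xi>0$ & $n$ & $\frac1{2\pi}\sqrt{4s/\xi-1}$ & $\sqrt{4s/\xi-1}$ & $\frac1{1+u^2}$ & $\frac2{\pi\xi}$\\
Hermite, $\xi\ne0$ & $\sqrt n$ & $\frac1\pi\sqrt{2s-\xi^2}$ & $\sqrt{2s/\xi^2-1}$ & $\frac1{1+u^2}$ & $\frac2{\pi|\xi|}$\\\bottomrule
\end{tabular}
\end{center}

Fix $\xi$ and use the local variable $\zeta$ defined by $z=a_n(\xi+M\zeta/n)$, $|\zeta|\le1$. We need two consequences of the classical asymptotics of orthogonal polynomials.

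First, let $m=\lfloor sn\rfloor$ and $D=D(s,\xi)>0$. Uniformly in $\zeta$,
\begin{equation}\label{eq:bulk}
p_{m-1}(z)\sqrt{w(z)}=A_n\big[\cos(\pi DM\zeta+\phi_n)+o(e^{\pi DM|\Im\zeta|})\big],
\end{equation}
where $\phi_n$ is real and $\log A_n=O(\log n)$. This is the asymptotic formula in a complex neighborhood of the oscillatory interval \cite{KMVV,Van,DKMVZ}, with the phase linearized at a cost $O(M^2/n)$.

Second, put $q=1$, $q=p_{\lfloor n\xi/4\rfloor}$ and $q=p_{\lfloor n\xi^2/2\rfloor}$ in the three cases respectively. If $D(s,\xi)>0$, then $q\in\Pi_{m-1}$ for large $n$. Uniformly in $\zeta$,
\begin{equation}\label{eq:edge}
n^{-C}\le|q(z)^2w(z)|\le n^C .
\end{equation}
This is clear in the Jacobi case. In the other two, $a_n\xi$ is at a turning point of $q$, and the whole window shrinks to $0$ in the Airy variable. So \eqref{eq:edge} follows from the Airy formulas in \cite[Theorems 8.22.8 and 8.22.9]{Sz}, which hold for bounded complex values of that variable, and from $\operatorname{Ai}(0)\ne0$.

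Let $\nu_{n,s}$ be $M^{-1}$ times the counting measure, in the variable $\zeta$, of the points of $X_{\lfloor sn\rfloor}$ with $|\zeta|<1$.

\begin{lemma}\label{lem:local}
Let $1\le s_0<\dots<s_r$ and $D_i=D(s_i,\xi)>0$. Suppose that, along a subsequence, $\nu_{n,s_i}$ converges weakly to a finite measure $\nu_i$ for each $i$. Let $t\in(-1,1)$ be a point where every $\nu_i$ has a finite derivative $d_i$. If $i\le j$ and $d_{l+1}<2D_l$ for all $i\le l<j$, then $d_i\ge D_j$.
\end{lemma}

\begin{proof}
Put $m_i=\lfloor s_in\rfloor$ and
\[
G(z)=\mu\Big(\frac{q^2}{z-\cdot}\Big),\qquad G_i(z)=U_{m_i}\Big(\frac{q^2}{z-\cdot}\Big).
\]
Both are bounded by $n^C/|\Im\zeta|$. With $p=p_{m_i-1}$ and $\lambda=q(z)/p(z)$, we have
\[
\frac{q(x)^2}{z-x}=\frac{q(x)-\lambda p(x)}{z-x}\,\big(q(x)+\lambda p(x)\big)+\lambda^2\frac{p(x)^2}{z-x}.
\]
The first term is a product of two elements of $\Pi_{m_i-1}$. Therefore
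\[
|G-G_i|\le\frac{\eps_{m_i}(U_{m_i})(1+|\lambda|)^2+(1+\kappa_{m_i}(U_{m_i}))|\lambda|^2}{|\Im z|}.
\]
By \eqref{eq:bulk} and \eqref{eq:edge}, locally uniformly off the real axis,
\begin{equation}\label{eq:decay}
M^{-1}\log|G-G_i|\le-2\pi D_i|\Im\zeta|+o(1).
\end{equation}

For $i\le l<j$, apply Lemma \ref{lem:pot} to $G_{l+1}-G_l$, with $d=d_{l+1}$ and $D=D_l$. Its poles lie in $X_{m_{l+1}}$, because the sets are nested. By (i), along a further subsequence, $|G_j-G_i|\le e^{-cM}$ in sectors at $t$. Shrink the sectors so that $2\pi D_j|\Im\zeta|\le c$, and use \eqref{eq:decay} for the index $j$. We obtain
\begin{equation}\label{eq:better}
M^{-1}\log|G-G_i|\le-2\pi D_j|\Im\zeta|+o(1)\quad\text{in sectors at }t .
\end{equation}

Let $G_+$ and $G_-$ be the analytic continuations of $G$ to the disc from above and from below. Then $G_+-G_-=-2\pi\sqrt{-1}\,q^2w$. Suppose that $d_i<D_j$. The function $(G_i-G_+)(G_i-G_-)$ has at most double poles, and they lie in $X_{m_i}$. By \eqref{eq:edge} and \eqref{eq:better}, Lemma \ref{lem:pot} applies to it with $d=2d_i$ and $D=D_j$.

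By (ii), at every point of some vertical segment crossing the real axis, $G_i$ is within $e^{-cM/2}$ of $G_+$ or of $G_-$. These two functions differ by at least $n^{-C}$. By connectedness, the same alternative holds on the whole segment. But by \eqref{eq:decay}, $G_i$ is exponentially close in $M$ to $G_+$ at the top and to $G_-$ at the bottom. This is a contradiction.
\end{proof}

\subsection{Averaging over time}\label{sec:avg}
For $0<a<b$, define
\[
\mathcal W(a,b)=\inf\sum_j\max(2\tau_j,\tau_{j+1})\big(F(\tau_j)-F(\tau_{j+1})\big),
\]
where the infimum is over finite partitions $a=\tau_0<\tau_1<\dots<\tau_l=b$. For fixed $\xi$, the table shows that $D$ is proportional to $u$, and that $D\,ds/s^2=-h(\xi)\,u\,dF(u)$. Let $s(u)$ be the inverse of $s\mapsto u$, and let $\varrho_n(s,\xi)$ be half the mass of $\nu_{n,s}$. We claim that if $s(a)\ge1$ and $s(b)<R$, then
\begin{equation}\label{eq:cost}
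\liminf_{n\to\infty}\int_1^R\varrho_n(s,\xi)\frac{ds}{s^2}\ge h(\xi)\big(\mathcal W(a,b)-aF(a)\big).
\end{equation}

To prove this, take a large $r$, and put $u_i=a(b/a)^{i/r}$ and $s_i=s(u_i)$, so that $s_{r+1}<R$. We may pass to a subsequence that realizes a finite lower limit. Since $\varrho_n$ increases with $s$, the masses of $\nu_{n,s_i}$, $i\le r$, are bounded. So we may assume that these measures converge.

At a point $t$ as in Lemma \ref{lem:local}, put $g_i=d_iu_i/D_i$. These numbers increase with $i$. Partition $[a,b]$ at those $u_l$, $0<l<r$, for which $g_{l+1}\ge2u_l$. If $\tau_j<u_i\le\tau_{j+1}$, then $g_i\ge\tau_{j+1}$ by the lemma. If also $j\ge1$, then $g_i\ge2\tau_j$ by monotonicity. Hence, for almost every $t$,
\[
\sum_{i=1}^rg_i\big(F(u_{i-1})-F(u_i)\big)\ge\mathcal W(a,b)-aF(a).
\]
The mass of $\nu_i$ is at least $\int_{-1}^1d_i\,dt$. So the left side of \eqref{eq:cost} is at least
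\[
\frac{h(\xi)}2\int_{-1}^1\sum_{i=1}^rg_i\big(F(u_i)-F(u_{i+1})\big)\,dt .
\]
As $r\to\infty$, the ratios of consecutive increments of $F$ tend uniformly to $1$. This proves \eqref{eq:cost}.

Each node is counted by $\varrho_n$ for a set of $\xi$ of length at most $2M/n$. Thus $\int\varrho_n(s,\xi)\,d\xi\le|X_{\lfloor sn\rfloor}|/n$. By Fatou's lemma,
\begin{equation}\label{eq:final}
\liminf_{n\to\infty}\int_n^{Rn}|X_{\lfloor t\rfloor}|\frac{dt}{t^2}\ge\big(\mathcal W(a,b)-aF(a)\big)\int_{\{\xi:\ s(a)\ge1,\ s(b)<R\}}h(\xi)\,d\xi .
\end{equation}

In the Jacobi case, a step with ratio $y=\tau_{j+1}/\tau_j$ costs $\max(2,y)(1-1/y)$. This is at least $\log_2y$: use concavity in $\log y$ for $y\le2$, and $y-1\ge\log_2y$ for $y\ge2$. Take $a=1$ and let $b\uparrow R$. Then \eqref{eq:final} gives the lower bound $\log_2R-1$, which proves Theorem \ref{thm:sets}(1).

In the Laguerre and Hermite cases, the integral of $h$ in \eqref{eq:final} equals $\frac2\pi\log(RF(b)/F(a))$ for large $R$. Choose $a$ small and $b$ large, and then $R$ large. The following lemma completes the proof.

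\begin{lemma}
For $F(u)=1/(1+u^2)$, we have $\liminf_{a\to0,\,b\to\infty}\mathcal W(a,b)\ge\Gamma(\sqrt2)$.
\end{lemma}

\begin{proof}
If $\tau_{j+1}>2\tau_j$, inserting the point $\tau_{j+1}/2$ does not increase the cost. So we may assume that every step $\tau<\tau'$ has $\tau'\le2\tau$. Such a step costs $2\tau(F(\tau)-F(\tau'))$. Put $\phi(u)=uF(u)=\phi(1/u)$ and
\[
A(u)=\sum_{k\ge1}\phi(2^{-k}u)-\phi(u),\qquad B(u)=\Gamma(u)-A(u)=A(1/u)+3\phi(1/u).
\]
We claim that
\begin{equation}\label{eq:cal}
2\tau\big(F(\tau)-F(\tau')\big)\ge
\begin{cases}A(\tau')-A(\tau),&\tau\le1,\\ B(\tau)-B(\tau'),&\tau\ge1.\end{cases}
\end{equation}
Equality holds at $\tau'=\tau$ and at $\tau'=2\tau$. So it suffices to show that, as functions of $F(u)$, $A$ is convex for $u\le2$ and $B$ is concave for $u\ge1$.

Write $A'(u)=\sum_{k\ge1}2^{-k}(\phi'(2^{-k}u)-\phi'(u))$. Termwise differentiation gives
\[
\Big(\frac{A'}{-F'}\Big)'=\frac{1+u^2}2\,\Theta(u^2),\qquad\Big(\frac{A'+3\phi'}{-F'}\Big)'=\frac{1+u^2}2\Big(\Theta(u^2)-\frac3{u^2}\Big),
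\]
where
\[
\Theta(s)=\sum_{k\ge1}2^{-k}(1-4^{-k})\,\psi(4^{-k}s),\qquad\psi(y)=\frac{3-6y-y^2}{(1+y)^3}.
\]
The function $\psi$ decreases on $[0,1]$, since $(1+y)^4\psi'=y^2+10y-15$. Also $\psi(0)=3$, $\psi(1/16)>2$, $\psi(1/4)>0$ and $\psi(1)=-1/2$. For $0\le s\le4$ it follows that
\[
0<-\tfrac3{16}+\tfrac{63}{256}<\Theta(s)<3 .
\]
So $A$ is convex in $F$ for $u\le2$, and $A+3\phi$ is concave in $F$ for $u\le1$. Since $F(1/u)=1-F(u)$, the function $B$ is concave in $F$ for $u\ge1$. This proves \eqref{eq:cal}.

Let $\tau_*$ be the first partition point above $1$. Summing \eqref{eq:cal}, the total cost is at least $\Gamma(\tau_*)-A(a)-B(b)$. The last two terms tend to $0$. Finally, Poisson summation gives
\begin{equation}\label{eq:poisson}
\Gamma(\tau)=\frac\pi{2\log2}\Big(1+2\sum_{l\ge1}b_l\cos(2\pi l\log_2\tau)\Big),\qquad b_l=\operatorname{sech}\frac{\pi^2l}{\log2}.
\end{equation}
We have $\sum_{l\ge2}l^2b_l<b_1$ and $|\sin l\theta|\le l|\sin\theta|$. So $\Gamma'$ has the sign of $-\sin(2\pi\log_2\tau)$, and $\Gamma$ attains its minimum at $\tau=\sqrt2$.
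\end{proof}

\end{document}
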